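\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Balanced binary trees in the Tamari lattice: a short proof]
{A short proof that balanced binary trees \\
are closed by interval in the Tamari lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Leaf}{{\perp}}
\newcommand{\One}{{\bullet}}
\newcommand{\Ht}{\operatorname{h}}
\newcommand{\Imb}{\operatorname{i}}
\newcommand{\Rot}{\rightthreetimes}
\newcommand{\Tam}{\leq_{\operatorname{T}}}

\begin{document}

\begin{abstract}
    We give a short proof of Giraudo's theorem that every binary tree lying
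    between two balanced binary trees in the Tamari lattice is balanced. We
    attach to each node an integer that no right rotation can decrease, and
    we observe that a tree is balanced exactly when all these integers
    belong to $\{-1, 0, 1\}$. We then recover the description of these
    intervals as hypercubes.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

A binary search tree answers queries quickly as long as its height stays
small. Adelson-Velsky and Landis~\cite{AVL62} ensured this by keeping the
tree \emph{balanced}: at every node, the two subtrees must have equal or
consecutive heights. Their algorithm restores this condition by
\emph{rotations}. When only right rotations are allowed, the same operation
generates the \emph{Tamari order}, which is a lattice on the binary trees
of each size~\cite{Tam62, HT72}.
\smallskip

Giraudo~\cite{Gir10, Gir12} linked the two subjects by proving that the set
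of balanced binary trees is closed by interval in this
lattice~\cite[Theorem~3.13]{Gir12}. His proof, the only one we know of,
sorts the rotations of a balanced tree into nine kinds and develops a
rewriting calculus on \emph{admissible words} of heights. It then follows a
\emph{witness of imbalance} along a chain of rotations, by a case analysis
on the position of each rotation relative to the current witness.
\smallskip

Our aim is to replace all of this by one monotonicity property. We alter
the recursion defining the height in a way that balanced trees cannot
detect. The imbalance of a node, when measured with the altered heights,
never decreases under a right rotation, whatever the tree. Between two
balanced trees it is therefore trapped between $-1$ and $1$, and the
theorem follows.
\smallskip

Two ingredients come from~\cite{Gir12}. The trapping argument is the one
used there for \emph{weight} balanced trees~\cite[Proposition~7.13]{Gir12},
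where heights are replaced by numbers of nodes and monotonicity is
immediate. Our operation $\star$ is a one-sided variant of Giraudo's
rewriting rule $\Theta$ (see Remark~\ref{rem:Theta}). Besides, viewing the
order as generated by a semi-associative law goes back to Tamari
(see~\cite{Tam62, Zei18}). What we add is the observation that $\star$
obeys such a law without restriction, and the monotone statistic that this
provides. No result of these works is used in the proofs.
\smallskip

Section~\ref{sec:Preliminaries} fixes the notation.
Section~\ref{sec:Closure} contains the whole proof of the closure theorem.
Section~\ref{sec:Shape} is a complement, in which we deduce Giraudo's
result that the intervals in question are hypercubes.

\section{Preliminaries} \label{sec:Preliminaries}

\subsection{Balanced binary trees}

We keep the notation of~\cite{Gir12}. A \emph{binary tree} is the empty
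tree $\Leaf$, or a tree $L \wedge R$ made of a root node, a left subtree
$L$ and a right subtree $R$, both binary trees. The \emph{height} is given
by
\begin{equation}
    \Ht(\Leaf) := 0, \qquad
    \Ht(L \wedge R) := 1 + \max\{\Ht(L), \Ht(R)\}.
\end{equation}
A node $x$ of $T$ with left subtree $L$ and right subtree $R$ has
\emph{imbalance value} $\Imb_T(x) := \Ht(R) - \Ht(L)$. We call $x$
\emph{balanced} when $|\Imb_T(x)| \leq 1$, and we call $T$ \emph{balanced}
when this holds at each of its nodes.

\subsection{The Tamari lattice}

Suppose that the node $x$ is the left child of the node $y$ in $T_0$, so
that the subtree rooted at $y$ has the form $(A \wedge B) \wedge C$. The
\emph{(right) rotation of root $y$} replaces this subtree by
$A \wedge (B \wedge C)$, and we write $T_0 \Rot T_1$ if $T_1$ is the
resulting tree. Nodes are identified by their rank in the infix order (left
subtree, root, right subtree). Thus $T_0$ and $T_1$ have the same nodes,
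placed as in Figure~\ref{fig:Rotation}.

\begin{figure}[ht]
    \centering
    \begin{tikzpicture}[scale=.65,
        nd/.style={circle, draw, inner sep=0pt, minimum size=5mm},
        st/.style={rectangle, draw, inner sep=0pt, minimum size=5mm}]
        \node[nd] (y) at (0, 0) {$y$};
        \node[nd] (x) at (-1, -1) {$x$};
        \node[st] (A) at (-2, -2) {$A$};
        \node[st] (B) at (0, -2) {$B$};
        \node[st] (C) at (1, -1) {$C$};
        \draw (y) -- (x) (y) -- (C) (x) -- (A) (x) -- (B);
        \draw[->, thick] (2.3, -1) -- (3.7, -1);
        \node[nd] (xx) at (6, 0) {$x$};
        \node[nd] (yy) at (7, -1) {$y$};
        \node[st] (AA) at (5, -1) {$A$};
        \node[st] (BB) at (6, -2) {$B$};
        \node[st] (CC) at (8, -2) {$C$};
        \draw (xx) -- (AA) (xx) -- (yy) (yy) -- (BB) (yy) -- (CC);
    \end{tikzpicture}
    \caption{The subtree affected by a rotation, before and after.}
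    \label{fig:Rotation}
\end{figure}

In the \emph{Tamari order}, $T \Tam T'$ means that a possibly empty
sequence of rotations leads from $T$ to $T'$. The \emph{interval} $[T, T']$
consists of the trees $S$ with $T \Tam S \Tam T'$.

\section{Closure by interval} \label{sec:Closure}

\subsection{Rotations and heights}

The difficulty of the theorem is that a rotation may decrease an imbalance
value. For example, let $\One := \Leaf \wedge \Leaf$ and
$K := (\One \wedge \Leaf) \wedge \Leaf$. In the rotation
\begin{equation} \label{eq:Example}
    \One \wedge K \quad \Rot \quad \One \wedge (\One \wedge \One),
\end{equation}
the imbalance value of the root of the tree drops from $2$ to $1$. To
remove this phenomenon, we replace the operation $1 + \max\{a, b\}$ on
nonnegative integers by
\begin{equation} \label{eq:Star}
    a \star b :=
    \begin{cases}
        1 + \max\{a, b\} & \mbox{if $b \leq a + 1$,} \\
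        b                & \mbox{otherwise.}
    \end{cases}
\end{equation}

\begin{Lemma} \label{lem:Star}
    The operation $\star$ is nondecreasing in each argument, and all
    nonnegative integers $a$, $b$, $c$ satisfy
    \begin{gather}
        \max\{a + 1, b\} \leq a \star b \leq \max\{a + 2, b\},
            \label{eq:Bounds} \\
        a \star (b \star c) \leq (a \star b) \star c.
            \label{eq:SemiAssoc}
    \end{gather}
\end{Lemma}
\begin{proof}
    We have $a \star b = \max\{a + 1,\, b,\, \min\{a + 2, b + 1\}\}$,
    since both sides equal $a + 1$ if $b \leq a$, equal $a + 2$ if
    $b = a + 1$, and equal $b$ if $b \geq a + 2$. This gives the
    monotonicity and~\eqref{eq:Bounds}. Next, $(a \star b) \star c$ is at
    least $(a \star b) + 1 \geq a + 2$, and it is at least $b \star c$
    because $a \star b \geq b$. Hence
    \begin{equation*}
        a \star (b \star c) \leq \max\{a + 2,\, b \star c\}
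        \leq (a \star b) \star c. \qedhere
    \end{equation*}
\end{proof}

\subsection{Construction of a monotone imbalance}

\begin{Definition}
    The \emph{left height} $\lambda$ and the \emph{right height} $\rho$
    are given by $\lambda(\Leaf) := \rho(\Leaf) := 0$ and
    \begin{equation}
        \lambda(L \wedge R) := \lambda(L) \star \lambda(R), \qquad
        \rho(L \wedge R) := \rho(R) \star \rho(L).
    \end{equation}
    A node $x$ of $T$ with left subtree $L$ and right subtree $R$ has
    \emph{tilt}
    \begin{equation}
        \delta_T(x) := \rho(R) - \lambda(L).
    \end{equation}
\end{Definition}

For instance, $\Ht(K) = 3$ but $\rho(K) = 0 \star (0 \star 1) = 2$, so the
root has tilt $1$ on both sides of~\eqref{eq:Example}. Although tilts may
differ from imbalance values, they recognize the same trees as balanced.

\begin{Lemma} \label{lem:Detect}
    If $T$ is balanced, then $\delta_T(x) = \Imb_T(x)$ for every node $x$.
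    If $T$ is unbalanced, then $|\delta_T(x)| \geq 2$ for some node $x$.
\end{Lemma}
\begin{proof}
    If $|a - b| \leq 1$, then $a \star b = b \star a = 1 + \max\{a, b\}$.
    By induction, $\lambda$, $\rho$ and $\Ht$ therefore agree on balanced
    trees. So $\delta_T(x) = \Imb_T(x)$ whenever both subtrees of $x$ are
    balanced. If $T$ is balanced, this applies to every node. Otherwise,
    it applies to an unbalanced node of maximal depth.
\end{proof}

\subsection{The main result}

\begin{Proposition} \label{prop:Monotone}
    Let $T_0$ and $T_1$ be any binary trees such that $T_0 \Rot T_1$. Then:
    \begin{enumerate}[label = {\it (\roman*)}]
        \item $\lambda(T_1) \leq \lambda(T_0)$ and
        $\rho(T_0) \leq \rho(T_1)$; \label{item:Heights}
        \item $\delta_{T_0}(z) \leq \delta_{T_1}(z)$ for every node $z$.
        \label{item:Tilts}
    \end{enumerate}
\end{Proposition}
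\begin{proof}
    We use the notation of Figure~\ref{fig:Rotation}.

    \ref{item:Heights}: If $y$ is the root of $T_0$, the two inequalities
    are~\eqref{eq:SemiAssoc} for the triples
    $(\lambda(A), \lambda(B), \lambda(C))$ and
    $(\rho(C), \rho(B), \rho(A))$. Otherwise, the rotation takes place in
    the left or the right subtree of $T_0$, and they follow by induction
    since $\star$ is nondecreasing.

    \ref{item:Tilts}: The node $x$ keeps its left subtree, while its right
    subtree changes from $B$ to $B \wedge C$. The node $y$ keeps its right
    subtree, while its left subtree changes from $A \wedge B$ to $B$.
    Neither tilt decreases, since by~\eqref{eq:Bounds},
    \begin{equation*}
        \rho(B \wedge C) = \rho(C) \star \rho(B) \geq \rho(B), \qquad
        \lambda(A \wedge B) = \lambda(A) \star \lambda(B) \geq \lambda(B).
    \end{equation*}
    For any other node, each of its two subtrees is either unchanged or
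    undergoes the rotation, and we conclude by~\ref{item:Heights}.
\end{proof}

\begin{Theorem}[Giraudo] \label{thm:Closure}
    If $T$ and $T'$ are balanced binary trees with $T \Tam T'$, then every
    tree of $[T, T']$ is balanced.
\end{Theorem}
\begin{proof}
    Let $S \in [T, T']$. By Lemma~\ref{lem:Detect} and
    Proposition~\ref{prop:Monotone}, every node $x$ satisfies
    \begin{equation} \label{eq:Trap}
        -1 \leq \Imb_T(x) = \delta_T(x) \leq \delta_S(x)
        \leq \delta_{T'}(x) = \Imb_{T'}(x) \leq 1.
    \end{equation}
    By Lemma~\ref{lem:Detect} again, $S$ is balanced.
\end{proof}

Equivalently, once a rotation has unbalanced a balanced tree, no sequence
of further right rotations can make it balanced again.

\begin{Remark} \label{rem:Theta}
    The rule $\Theta$ of~\cite[Section~3.2]{Gir12} sends $(a, b)$ to
    $1 + \max\{a, b\}$ if $|a - b| \leq 1$, and to $\max\{a, b\}$
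    otherwise. It agrees with $\star$ exactly when $b \geq a - 1$, which is
    the inequality defining admissible words. The analogue
    of~\eqref{eq:SemiAssoc} for $\Theta$ appears in the proof
    of~\cite[Lemma~3.8]{Gir12}, where it is applied to admissible triples.
    It fails for general triples: $\Theta(2, \Theta(0, 0)) = 3$, whereas
    $\Theta(\Theta(2, 0), 0) = 2$. Since~\eqref{eq:SemiAssoc} holds for
    all triples, we have no admissibility condition to maintain along a
    chain of rotations.
\end{Remark}

\section{The shape of the intervals} \label{sec:Shape}

We now recover~\cite[Theorem~6.3]{Gir12}. As Giraudo does, we encode a tree
of $[T, T']$ by the set of rotations that produce it from $T$. The
following lemma describes what he calls conservative balancing rotations.

\begin{Lemma} \label{lem:Conservative}
    Let $T_0 \Rot T_1$ with both trees balanced. With the notation of
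    Figure~\ref{fig:Rotation},
    \begin{equation}
        \Imb_{T_0}(x) \leq 0, \qquad \Imb_{T_0}(y) = -1, \qquad
        \Imb_{T_1}(x) = 1, \qquad \Imb_{T_1}(y) \geq 0.
    \end{equation}
\end{Lemma}
\begin{proof}
    Let $a$, $b$, $c$ be the heights of $A$, $B$, $C$. The condition
    $\Imb_{T_0}(y) \geq -1$ reads $c \geq \max\{a, b\}$, and the condition
    $\Imb_{T_1}(x) \leq 1$ reads $a \geq \max\{b, c\}$. Hence
    $a = c \geq b$, and the four values are $b - a$, $-1$, $1$ and $a - b$.
\end{proof}

A \emph{left edge} is a pair of nodes $(x, y)$ where $x$ is the left child
of $y$, and \emph{rotating} it means performing the rotation of root $y$.
This only alters edges incident to $x$ or $y$. If $N$ is a set of pairwise
disjoint left edges of $T$, these edges can be rotated in any order, with
the same result $T^N$. Indeed, contracting them turns each one into a
vertex with three ordered subtrees, and a rotation only changes which of
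the two bracketings is used to expand the corresponding vertex.

\begin{Theorem}[Giraudo] \label{thm:Hypercube}
    Let $T$ and $T'$ be balanced binary trees with $T \Tam T'$. All
    sequences of rotations from $T$ to $T'$ have the same length $k$, and
    $[T, T']$ is isomorphic to the poset of the subsets of a $k$-element
    set.
\end{Theorem}
\begin{proof}
    Consider a sequence of rotations from $T$ to some $S \in [T, T']$. Its
    trees are balanced by Theorem~\ref{thm:Closure}, and imbalance values
    never decrease along it by~\eqref{eq:Trap}. Suppose that one step
    rotates $(x, y)$. By Lemma~\ref{lem:Conservative}, from then on $x$ has
    imbalance value $1$ and $y$ has a nonnegative one. By the same lemma,
    no later rotated edge contains $x$, and no later rotation has root $y$.
    As long as $y$ is the right child of $x$, the next rotated edge thus
    avoids both nodes, and $y$ remains the right child of $x$.

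    The rotated edges are therefore pairwise disjoint. In particular, none
    is created by an earlier step, so they form a set $M$ of left edges of
    $T$, and $S = T^M$. A rotation reduces the number of nodes in the left
    subtree of its root, and preserves this number for all other nodes.
    Hence $M$ consists of the left edges $(x, y)$ of $T$ such that the left
    subtree of $y$ has fewer nodes in $S$ than in $T$. It thus depends on
    $S$ but not on the sequence, and we denote it by $M(S)$.

    If $S \Tam S'$ in $[T, T']$, a sequence from $T$ to $S'$ passing
    through $S$ shows that $M(S) \subseteq M(S')$. Conversely, if
    $N \subseteq N' \subseteq M(T')$, then
    $T \Tam T^N \Tam T^{N'} \Tam T'$ and $M(T^N) = N$. So $S \mapsto M(S)$
    and $N \mapsto T^N$ are mutually inverse order-preserving maps between
    $[T, T']$ and the subsets of $M(T')$, and $k = |M(T')|$.
\end{proof}

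\end{document}
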